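\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\textbf{Proof: }}}
{\hfill $\blacksquare$\vskip\belowdisplayskip}
\newenvironment{proofof}[1]{\noindent{\textbf{Proof of #1: }}}
{\hfill $\blacksquare$\vskip\belowdisplayskip}

\newcommand{\B}{\{0,1\}}
\newcommand{\sd}{d_{tv}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmax}{t_{\max}}
\newcommand{\szk}{\mathrm{SZK}}
\newcommand{\am}{\mathrm{AM}}
\newcommand{\coam}{\mathrm{coAM}}
\newcommand{\bpp}{\mathrm{BPP}}
\newcommand{\pt}{\mathrm{P}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\ED}{\mathrm{ED}}
\newcommand{\GP}{\mathrm{GPTCS}}

\title{The Zero-Knowledge Threshold for Estimating Convergence Time}
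\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose we are given a rapidly mixing Markov chain and a starting state,
and must decide whether the chain is within distance $1/4-\delta$ of
stationarity before time $t$ or is still farther than $1/4+\delta$ at time
$ct$. Bhatnagar, Bogdanov and Mossel proved that this problem is hard for
Statistical Zero Knowledge ($\szk$) and belongs to $\szk$ when
$\delta>0.116\ldots$. A recent theorem of Hu and Liu extends the membership
to $\delta=\Omega(1/\log n)$, where $n$ is the input length. We show that
this is the threshold, and we find the corresponding threshold for
Statistical Difference.
\begin{itemize}
\item If $\delta$ is not $\Omega(1/\log n)$, there is an oracle relative to
which $\szk=\pt$ and yet the convergence problem is not in $\bpp$.
\item For any $a>b$ with an inverse polynomial gap, deciding whether two
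samplable distributions are at distance at least $a$ or at most $b$ is in
$\szk$ relative to every oracle if and only if
$\frac{b(1-b)}{a(a-b)}=O(\log n)$. This determines the range of parameters
in which statistical distance can be polarized in a black-box manner.
\item Both the $\szk$-hardness and the oracle lower bound hold when the
promised bound on the mixing time is $\lfloor ct\rfloor+1$, the least value
for which the problem is nontrivial.
\end{itemize}
\end{abstract}

\section{Introduction}

A user of Markov Chain Monte Carlo rarely has a sharp bound on the number
of steps her chain needs, and so relies on a diagnostic to tell her whether
it has converged. Bhatnagar, Bogdanov and Mossel~\cite{BBM} asked what any
such diagnostic must cost. Their main theorem concerns a chain that is
described by a circuit, is started at a known state, and is promised to mix
in polynomial time. They showed that testing its convergence is
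$\szk$-hard, that it lies in $\am\cap\coam$ for every constant tolerance
$\delta>0$, and that it lies in $\szk$ when $\delta>0.116\ldots$.

The restriction on $\delta$ is inherited from the problem $\SD_{a,b}$ of
deciding whether two samplable distributions are at distance at least $a$
or at most $b$. Sahai and Vadhan~\cite{SV} put this problem in $\szk$ for
constants with $a^2>b$, by \emph{polarizing} the distance towards $0$ or
$1$, and asked what happens for other $a>b$. Holenstein and
Renner~\cite{HR} showed that the condition $a^2>b$ is needed by a
restricted, ``oblivious'' class of polarization methods. Berman, Degwekar,
Rothblum and Vasudevan~\cite{BDRV} handled $a^2-b\ge n^{-O(1)}$. Recently
Hu and Liu~\cite{HL} got past the barrier of~\cite{HR} and proved that
$\SD_{a,b}\in\szk$ whenever $a-b=\Omega(1/\log n)$. Together with the
reduction in~\cite{BBM}, this places convergence testing in $\szk$ for
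$\delta=\Omega(1/\log n)$.

The reduction of Hu and Liu takes time exponential in $1/(a-b)$. One would
like to make this polynomial, and so conclude that $\szk$ captures
convergence testing at every inverse polynomial tolerance. Our main result
is that no relativizing argument can do so, or can improve on $1/\log n$ at
all. Below that tolerance, there is an oracle relative to which all of
$\szk$ can be solved in deterministic polynomial time while convergence
testing remains hard. In contrast with~\cite{HR}, this places no
restriction on the form of a black-box reduction, which may be randomized
and adaptive. We also extend the upper bound of~\cite{HL} so that it meets
our lower bound for all $a$ and $b$ with an inverse polynomial gap,
including those that tend to $0$ or $1$.

Both bounds have the same explanation. Statistical distance is the average
of $|\theta|$, where $\theta$ is the bias that a sample gives towards one
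of the two distributions. The function $|\theta|$ has a corner at zero. We
show that the expected entropy of \emph{any} black-box construction depends
on each bias through a function that is analytic and bounded in the unit
disc. Such functions can imitate a corner only at exponential cost.

Several ingredients come from earlier work. Writing statistical distance as
a signed combination of entropies is the idea of Hu and Liu~\cite{HL}.
Priors with matching moments are a standard tool for lower bounds on
estimating $|\theta|$ in statistics~\cite{LNS,CL}. Learning the frequent
queries of an oracle algorithm goes back to Impagliazzo and
Rudich~\cite{IR}; see also~\cite{BM}. For other black-box limitations of
$\szk$ and of polarization, see~\cite{BDV,BCHTV}.

\section{Results}

We write $\sd(\mu,\mu')=\frac12\sum_z|\mu(z)-\mu'(z)|$ for statistical
distance. All complexity classes consist of promise problems. The letter
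$n$ denotes the length of the input, and inputs may be padded. Relative to
an oracle, the circuits in an input may contain oracle gates.

\begin{definition}
For an ergodic Markov chain $P$ with stationary distribution $\pi$, put
\[
d_x(t)=\sd(P^t(x,\cdot),\pi),\qquad
d(t)=\max_{x,y}\sd(P^t(x,\cdot),P^t(y,\cdot)).
\]
Let $\tau_x(\eps)$ and $\tau(\eps)$ be the first times at which $d_x$ and
$d$, respectively, are at most $\eps$. A circuit $C$ \emph{specifies} $P$
if $C(x,r)$ has distribution $P(x,\cdot)$ when $r$ is uniform.
\end{definition}

We use the standard facts that $d_x$ is non-increasing, that
$d_x(t)\le d(t)$, and that $d(s+t)\le d(s)d(t)$; see~\cite[Chapter~4]{LPW}.

\subsection{Given Starting Point}

The following is the problem of~\cite{BBM}, with $\delta$ allowed to depend
on $n$.

\medskip
\noindent{\bf Problem:} {\sc GapPolyTestConvergenceWithStart}$_{c,\delta}$
($\GP_{c,\delta}$).\\
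{\bf Input:} A circuit specifying a chain $P$, a state $x$, and integers
$t,\tmax$ in unary.\\
{\bf Promise:} $P$ is ergodic and $\tau(1/4)\le\tmax$.\\
{\bf YES instances:} $\tau_x(1/4-\delta)<t$.\\
{\bf NO instances:} $\tau_x(1/4+\delta)>ct$.

\begin{theorem}\label{thm:main}
Let $c\ge1$ be a constant and let $0\le\delta(n)\le1/4$.
\begin{itemize}
\item If $\delta=\Omega(1/\log n)$, then $\GP_{c,\delta}\in\szk$ relative
to every oracle.
\item If $\delta$ is not $\Omega(1/\log n)$, then there is an oracle
relative to which $\szk=\pt$ and $\GP_{c,\delta}\notin\bpp$.
\item If $\delta\le1/4-1/n$ for all large $n$, then $\GP_{c,\delta}$ is
$\szk$-hard.
\end{itemize}
The last two parts hold even when $t\ge2$ is any fixed integer and
$\tmax=\lfloor ct\rfloor+1$.
\end{theorem}

The second part is the main one. The first already follows
from~\cite{BBM,HL} and is included to complete the picture. The third
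improves the hardness result of~\cite{BBM}, which needs
$\tmax>4ct/\ln\frac{2}{1+4\delta}$. Our value of $\tmax$ cannot be lowered:
since $\tau_x(1/4+\delta)\le\tau(1/4)$, there are no NO instances with
$\tmax\le ct$.

\subsection{Statistical Distance}

Let $0\le b(n)<a(n)\le1$ be rational numbers computable in time polynomial
in $n$.

\medskip
\noindent{\bf Problem:} {\sc StatisticalDifference}$_{a,b}$ ($\SD_{a,b}$).\\
{\bf Input:} Circuits $C,C'$ that sample distributions $p,p'$ from uniform
random bits.\\
{\bf YES instances:} $\sd(p,p')\ge a$.\\
{\bf NO instances:} $\sd(p,p')\le b$.
\medskip

Its complexity is governed by the quantity
\begin{equation}\label{eq:kappa}
\kappa=\kappa(a,b)=\frac{b(1-b)}{a(a-b)},
\qquad\text{which satisfies}\qquad
\frac{b}{a^2}\le\kappa\le\frac{1-b}{a-b}.
\end{equation}

\begin{theorem}\label{thm:sd}
Suppose that $a-b\ge n^{-O(1)}$.
\begin{itemize}
\item If $\kappa=O(\log n)$, then $\SD_{a,b}\in\szk$ relative to every
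oracle.
\item Otherwise there is an oracle relative to which $\szk=\pt$ and
$\SD_{a,b}\notin\bpp$.
\end{itemize}
\end{theorem}

The first part contains the earlier ranges, since $a^2\ge b$ gives
$\kappa\le2$, and $a-b=\Omega(1/\log n)$ gives $\kappa=O(\log n)$. It also
covers parameters outside both, such as $a=1/n$, $b=\lceil\log n\rceil/n^2$,
or $a=1-1/n$, $b=1-1.01/n$.

The negative statements in Theorems~\ref{thm:main} and~\ref{thm:sd} are
relative to an oracle, and leave open the possibility of a non-relativizing
protocol. Ruling that out would prove $\pt\ne\mathrm{NP}$, because
$\SD_{a,b}\in\am$ for every inverse polynomial gap. We do not consider the
problems with arbitrary starting points from~\cite{BBM}.

\subsection{Facts About Zero Knowledge}

Let $H$ denote Shannon entropy, with natural logarithms. In {\sc
EntropyDifference} ($\ED$) we are given circuits sampling $X$ and $X'$, and
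must distinguish $H(X)-H(X')\ge1$ from $H(X)-H(X')\le-1$. The base of the
logarithm is immaterial, as one can take two copies of each distribution.

\begin{theorem}[\cite{GV,SV,Oka}; see also \cite{Vad}]\label{thm:known}
$\ED$ is $\szk$-complete, and $\szk$ is closed under complement. For every
problem in $\szk$, instances of length $\ell$ can be mapped in polynomial
time to pairs of samplable distributions that are at distance at least
$1-2^{-\ell}$ for YES instances and at most $2^{-\ell}$ for NO instances.
\end{theorem}

The proofs of these facts use circuits, verifiers and simulators only as
black boxes, and hold relative to every oracle.

\section{Reducing statistical distance to entropy}\label{sec:upper}

The first part of Theorem~\ref{thm:sd} follows from
Theorem~\ref{thm:known} and the next proposition.

\begin{proposition}\label{prop:upper}
Given rationals $0\le b<a\le1$ and circuits $C,C'$ of total length $n$, one
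can construct an instance of $\ED$ that is a YES instance if
$\sd(p,p')\ge a$ and a NO instance if $\sd(p,p')\le b$. The construction
uses $C,C'$ only as subroutines. Its running time is polynomial in
$2^{\kappa}$, $1/(a-b)$, $n$ and the bit lengths of $a$ and $b$.
\end{proposition}

We follow the plan of~\cite{HL}, with one change. They approximate
$|\theta|$ uniformly by a polynomial, which takes degree about $1/(a-b)$.
We ask only for a convex polynomial that separates the two cases, and for
this degree $O(\kappa+1)$ is enough.

\subsection{A convex polynomial}

\begin{lemma}\label{lem:poly}
Let $k$ be the least positive odd integer with $k\ge560\kappa$. There is an
even convex polynomial $g$ of degree at most $4k$, with $g(0)=0$, such that
\[
g(a)-b\,g(1)\ge\Delta:=(a-b)^2/80 .
\]
Its coefficients are rational and computable in time polynomial in $k$. The
absolute values of the coefficients of $g''$ sum to at most $7\cdot81^k$.
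\end{lemma}

\begin{proof}
Let $T_k$ be the Chebyshev polynomial and let $W(u)=(T_k(u)/(ku))^4$ be the
Jackson kernel, an even polynomial of degree $4k-4$. As $k$ is odd,
$|T_k(\sin\phi)|=|\sin k\phi|$. It follows that
$0\le W(u)\le\min\{1,(ku)^{-4}\}$ on $(0,1]$, and that
$W(u)\ge(2/\pi)^4>1/7$ on $[0,1/k]$. Hence $I=\int_0^1W$ lies between
$1/(7k)$ and $4/(3k)$, and $\int_0^1uW(u)\,du\le1/k^2$. A random variable
$U$ with density $W/I$ on $[0,1]$ therefore satisfies
\[
\E U\le7/k,\qquad \Pr[U\le v]\ge\tfrac1{10}\min\{kv,1\}.
\]
Define $g$ by $g''=W/I$ and $g(0)=g'(0)=0$. Then $g(v)=\E(v-U)_+$ for
$0\le v\le1$. The Chebyshev recurrence shows that the absolute values of
the coefficients of $T_k$ sum to at most $3^k$, which gives the bound for
$g''$.

If $a<40b$, then $k\ge14(1-b)/(a-b)$. Since $g(a)\ge a-\E U$ and
$g(1)=1-\E U$,
\[
g(a)-b\,g(1)\ge a-b-(1-b)\E U\ge(a-b)/2 .
\]
If $a\ge40b$, we use
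$g(a)\ge\frac a2\Pr[U\le\frac a2]\ge\min\{ka^2/40,\,a/20\}$. This is at
least $2b$, because $k\ge560b/a^2$ by~(\ref{eq:kappa}). As $g(1)\le1$, we
get $g(a)-b\,g(1)\ge g(a)/2\ge a^2/80$.
\end{proof}

\subsection{The reduction}

\begin{proofof}{Proposition~\ref{prop:upper}}
Put $\mu_\lambda=\frac{1+\lambda}2p+\frac{1-\lambda}2p'$. Draw $z$ from
$\mu_0$ and let $\theta=(p(z)-p'(z))/(p(z)+p'(z))$, so that
$\E|\theta|=\sd(p,p')$. Take $g$ from Lemma~\ref{lem:poly}. By Jensen's
inequality, $\E g(\theta)\ge g(a)$ if $\sd(p,p')\ge a$. By convexity
$g(\theta)\le|\theta|g(1)$, so $\E g(\theta)\le b\,g(1)$ if
$\sd(p,p')\le b$. It suffices to approximate $\E g(\theta)$ by entropies.

Since $\mu_\lambda(z)=\mu_0(z)(1+\lambda\theta)$, expanding the logarithm
gives
\[
F(\lambda):=H(\mu_0)-\frac{H(\mu_\lambda)+H(\mu_{-\lambda})}2
=\sum_{i=2,4,6,\dots}\frac{\E\theta^i}{i(i-1)}\,\lambda^i .
\]
The series converges absolutely on the closed complex unit disc, where
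$|F|\le\ln2<1$. Write $g''(u)=\sum_i\gamma_iu^{i-2}$. For a power series
$G=\sum_iG_i\lambda^i$, let $\Lambda(G)=\sum_i\gamma_iG_i$. Then
$\Lambda(F)=\E g(\theta)$, and Cauchy's estimate gives
\[
|\Lambda(G)|\le B\max_{|\lambda|=1/8}|G(\lambda)|,
\qquad B=7\cdot81^k\cdot8^{4k}.
\]

Let $J$ be the least power of two with $B4^{-J}\le\Delta/4$, so
$J=O(k+\log(1/\Delta))$. Let $L_j$ be the Lagrange basis polynomials for
the nodes $\lambda_j=j/(8J)$, $|j|\le J$. On the circle $|\lambda|=1/8$,
\[
|L_j(\lambda)|\le\frac{(2J)^{2J}}{(J+j)!\,(J-j)!}\le30^J,\qquad
\Bigl|F(\lambda)-\sum_jF(\lambda_j)L_j(\lambda)\Bigr|
\le\frac87\Bigl(\frac27\Bigr)^{2J+1}\le4^{-J}.
\]
The second bound is Hermite's remainder formula, integrated over the unit
circle. So the rationals $\alpha_j=\Lambda(L_j)$ satisfy
$|\alpha_j|\le B\,30^J$, and $\sum_j\alpha_jF(\lambda_j)$ is within
$\Delta/4$ of $\E g(\theta)$. Consequently
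\[
\sum_j\alpha_jF(\lambda_j)-\frac{g(a)+b\,g(1)}2
\]
is at least $\Delta/4$ in the YES case and at most $-\Delta/4$ in the NO
case.

This expression is a linear combination, with known coefficients, of the
entropies of a fair coin and of the $2J+1$ distributions $\mu_{\lambda_j}$.
Each of these can be sampled exactly, because $\lambda_j$ is dyadic, and
each has entropy at most $n$. Multiply the expression by
$4(2J+2)(n+1)/\Delta$ and replace each coefficient by an integer within
distance $1$ of it. The result is at least $1$ in the YES case and at most
$-1$ in the NO case. Let $X$ be the product of the distributions with
positive coefficients, each repeated as many times as its coefficient, and
form $X'$ likewise from the negative ones. Then $(X,X')$ is the required
instance. Its size is $2^{O(J)}$ times a polynomial in $n$.
\end{proofof}

\section{An oracle lower bound for statistical distance}\label{sec:lower}

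We prove the following statement. The second part of Theorem~\ref{thm:sd}
follows from it by passing to a subsequence on which $\kappa/\log n\to\infty$
and padding the inputs.

\begin{proposition}\label{prop:oracle}
Let $\mathcal N$ be an infinite set of positive integers. For
$n\in\mathcal N$ let $0\le b_n<a_n\le1$ satisfy $a_n-b_n\ge n^{-O(1)}$ and
$\kappa(a_n,b_n)/\log n\to\infty$. There is an oracle relative to which
$\szk=\pt$, and relative to which every randomized polynomial time
algorithm fails the following task for infinitely many $n\in\mathcal N$:
given $1^n$ and two circuits of length at most $\log^5n$, decide with
probability $2/3$ whether their distance is at least $a_n$ or at most $b_n$.
\end{proposition}

We construct two distributions on functions $f$, one producing YES
instances and the other NO instances. We show that every small circuit with
access to $f$ has almost the same expected entropy under both. We then show
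that its entropy can be predicted from a few values of $f$, by a rule that
is valid for both. The oracle will supply this rule.

\subsection{Matching moments}

\begin{definition}
Two finitely supported symmetric probability measures $\nu_0,\nu_1$ on
$[-1,1]$ are \emph{$k$-matched} if they agree outside $[-1/2,1/2]$ and have
the same moments of orders up to $2k$.
\end{definition}

For such a pair the odd moments vanish, and the moments of any order $j$
differ by at most $2^{-j}$. If $G$ is a polynomial, each of its
coefficients is bounded by its maximum modulus on the complex unit disc.
Hence
\begin{equation}\label{eq:match}
\Bigl|\int G\,d\nu_1-\int G\,d\nu_0\Bigr|
\le4^{-k}\max_{\theta\in\mathbb C,\ |\theta|\le1}|G(\theta)| .
\end{equation}

\begin{lemma}\label{lem:match}
If $0\le b<a\le1$ and $k$ is an integer with $1\le k\le\kappa(a,b)/160$,
then there is a $k$-matched pair with $\int|\theta|\,d\nu_0\le b$ and
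$\int|\theta|\,d\nu_1\ge a$.
\end{lemma}

\begin{proof}
Let $0<u\le1/4$, and put $x_j=j-1/2$ for $1\le j\le k$. Lagrange
interpolation in the variable $x^2$ shows that every even polynomial $R$ of
degree at most $2k$ satisfies
\begin{equation}\label{eq:lagrange}
R(u)=w_0R(0)+\sum_{j=1}^kw_jR(x_j),
\end{equation}
where $w_0=\prod_i(1-u^2/x_i^2)\in(0,1)$ and, for $j\ge1$,
\[
w_j=\frac{u^2}{x_j^2}\prod_{i\ne j}\frac{x_i^2-u^2}{x_i^2-x_j^2}
=(-1)^{j-1}\frac{2w_0\beta_ju^2}{x_j(x_j^2-u^2)},\qquad
\beta_j=\frac{\prod_ix_i^2}{(k-j)!\,(k+j-1)!}.
\]
Here we used $x_i^2-x_j^2=(i-j)(i+j-1)$. The $\beta_j$ decrease with $j$,
and
\[
\beta_1=\frac14\prod_{i=2}^k\Bigl(1+\frac1{4i(i-1)}\Bigr)\le\frac{e^{1/4}}4<\frac13 .
\]
Since $u\le x_j/2$, it follows that $|w_j|\le\frac89u^2/x_j^3$. Using
$\sum_jx_j^{-2}\le\pi^2/2$, we get $\sum_{j\ge1}x_j|w_j|\le5u^2$ and
$\sum_{j\ge1}|w_j|\le10u^2<1$.

Consider two positive measures. The first has mass $w_0$ at $0$ and mass
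$w_j$ at $x_j$ for odd $j$. The second has mass $1$ at $u$ and mass $|w_j|$
at $x_j$ for even $j\ge2$. By~(\ref{eq:lagrange}) they have the same even
moments up to order $2k$. In particular they have the same total mass,
which lies in $[1,2]$. Normalize them, scale the variable by $1/(2k)$, and
give it a random sign. This yields a $k$-matched pair $\nu_0',\nu_1'$ whose
first absolute moments satisfy
\[
v_0:=\int|\theta|\,d\nu_0'\le\frac{5u^2}{2k},\qquad
v_1:=\int|\theta|\,d\nu_1'\ge\frac u{4k}.
\]

If $k\le b/(40a^2)$, take $u=4ak\le1/10$. Then $v_1\ge a$ and
$v_0\le40a^2k\le b$, and we are done.

Otherwise $\kappa\ge160k>4b/a^2$. This forces $a>4(a-b)$, so $a<2b$, and
therefore $k>b/(40a^2)>1/(160b)$. Take $u=1/20$. Then
$v_0\le1/(160k)<b$ and $v_1-v_0\ge1/(160k)$. Put
$w=(1-b)/(1-v_0)\in[1-b,1]$, and let $\nu_e$ be the mixture of $\nu_e'$,
with weight $w$, and the uniform measure on $\{-1,1\}$. The first absolute
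moment of $\nu_0$ is $b$. That of $\nu_1$ is at least $b+(1-b)/(160k)$,
which is at least $a$ by~(\ref{eq:kappa}).
\end{proof}

\subsection{The random instances}

Let $M=2^m$. We consider functions $f(r)=(y(r),\sigma(r))$ that assign to
each \emph{position} $r\in[M^2]$ a \emph{label} $y(r)\in[M]$ and a
\emph{sign} $\sigma(r)\in\{-1,1\}$. For a symmetric probability measure
$\nu$ on $[-1,1]$, the distribution $\D_\nu$ on such functions is generated
by the following independent variables.
\begin{itemize}
\item For each label $y$, a bias $\theta_y$ drawn from $\nu$.
\item For each position $r$, a pair $\xi_r=(y(r),U_r)$ drawn uniformly from
$[M]\times[0,1]$.
\end{itemize}
We set $\sigma(r)=1$ if $U_r\le(1+\theta_{y(r)})/2$, and $\sigma(r)=-1$
otherwise. The instance attached to $f$ is the pair of circuits
\[
C^f(r)=(y(r),\sigma(r)),\qquad C'^f(r)=(y(r),-\sigma(r)).
\]

\begin{lemma}\label{lem:basic}
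Let $f$ be drawn from $\D_\nu$.
\begin{enumerate}
\item[(a)] $\E\bigl|\sd(C^f,C'^f)-\int|\theta|\,d\nu\bigr|\le2/\sqrt M$.
\item[(b)] The labels of the distinct positions queried by an algorithm are
independent and uniform. An algorithm making $Q$ queries sees a repeated
label with probability at most $Q^2/(2M)$, and its views under any two
symmetric measures are within distance $Q^2/(2M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The distance equals $\sum_y\bigl|M^{-2}\sum_{r:y(r)=y}\sigma(r)\bigr|$.
Given the biases, the quantity inside the absolute value is an average of
$M^2$ independent variables with mean $\theta_y/M$ and second moment $1/M$.
Its expected deviation from $\theta_y/M$ is thus at most $M^{-3/2}$. Also,
the expected deviation of $M^{-1}\sum_y|\theta_y|$ from its mean is at most
$M^{-1/2}$. This proves (a).

The label of a new position is uniform and independent of the past. If this
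label has not been seen before, its bias is also independent of the past,
so by symmetry the sign is uniform. The two views can therefore be coupled
to agree until a label repeats. This proves (b).
\end{proof}

From now on $\nu_0,\nu_1$ is an $m$-matched pair, and $\E_0,\E_1$ denote
expectations over $f$ drawn from $\D_{\nu_0},\D_{\nu_1}$.

\subsection{The expected entropy of a sampler}

A \emph{$q$-sampler} $S$ is a randomized procedure that queries $f$ at no
more than $q$ positions, and outputs an element of a fixed set of size at
most $2^q$. We write $S^f$ for the distribution of its output when $f$ is
fixed.

It is convenient to work with a Lipschitz version of entropy. For a
distribution $p$ and $s>0$, let
\[
D_s(p)=\sum_z\bigl(1-e^{-sp(z)}\bigr).
\]
Each summand is an increasing $s$-Lipschitz function of $p(z)$, so
\begin{equation}\label{eq:Dlip}
|D_s(p)-D_s(p')|\le s\,\sd(p,p').
\end{equation}
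Integration by parts and Frullani's integral give
$\int_0^\infty(1-e^{-sx}-x(1-e^{-s}))s^{-2}\,ds=-x\ln x$. Summing over $z$,
\[
H(p)=\int_0^\infty\bigl(D_s(p)-1+e^{-s}\bigr)\frac{ds}{s^2}.
\]
If $p$ is supported on at most $2^q$ points, the term in parentheses lies
between $0$ and $\min\{s^2/2,2^q\}$. Let $h(p)$ be the same integral taken
over $1/100\le s\le100\cdot2^q$. The integral of $1/s$ over this range is
at most $10q$. Hence
\begin{equation}\label{eq:h}
|H(p)-h(p)|\le1/50,\qquad |h(p)-h(p')|\le10q\,\sd(p,p').
\end{equation}

The next lemma is the central step of the proof.

\begin{lemma}\label{lem:mean}
Every $q$-sampler $S$ satisfies $|\E_0h(S^f)-\E_1h(S^f)|\le30q^3/M$.
\end{lemma}

\begin{proof}
Let $\hat S$ act like $S$, except that at each new position it looks at the
label first. If it has seen that label before, it halts with a special
output and does not read the sign. By Lemma~\ref{lem:basic}(b)
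and~(\ref{eq:Dlip}), replacing $S$ by $\hat S$ changes each of $\E_0D_s$
and $\E_1D_s$ by at most $sq^2/(2M)$. We will show that
\begin{equation}\label{eq:hybrid}
|\E_0D_s(\hat S^f)-\E_1D_s(\hat S^f)|\le2sq\,4^{-m}.
\end{equation}
The difference for $S$ is then at most $3sq^2/M$, and integrating over $s$
proves the lemma.

Fix all the labels $y(r)$. They partition the positions into blocks
$B_1,\dots,B_M$, and a run of $\hat S$ reads at most one sign in each
block. In hybrid number $y$, the biases $\theta_1,\dots,\theta_y$ are drawn
from $\nu_1$ and the others from $\nu_0$. In every hybrid the blocks are
independent and each single sign is uniform. So the probability $\pi_y$
that $\hat S$ reads a sign in $B_y$ is the same in all hybrids, and
$\sum_y\pi_y\le q$.

To compare hybrids $y-1$ and $y$, fix the signs outside $B_y$. Let
$\alpha_z$ be the probability that $\hat S$ outputs $z$ without reading a
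sign in $B_y$. For $r\in B_y$, let $\beta^{\pm}_{z,r}$ be the probability
that it reads $\sigma(r)$ and outputs $z$, when $\sigma(r)=\pm1$. Since a
run reads at most one sign in $B_y$, these numbers do not depend on the
signs in $B_y$, and
\[
\hat S^f(z)=\alpha_z+\sum_{r\in B_y}\beta_{z,r}^{\sigma(r)},\qquad
\sum_{z,r}\beta^+_{z,r}=\sum_{z,r}\beta^-_{z,r}=\rho .
\]
Here $\rho$ is the probability of reading a sign in $B_y$. Its average over
the outside signs is $\pi_y$.

Given $\theta_y=\theta$, the signs in $B_y$ are independent with mean
$\theta$. The conditional expectation of $D_s(\hat S^f)$ is therefore
$\sum_z(1-e^{-s\alpha_z})+G(\theta)$, where
\[
G(\theta)=\sum_ze^{-s\alpha_z}\Bigl(1-\prod_{r\in B_y}u_{z,r}(\theta)\Bigr),
\qquad
u_{z,r}(\theta)=\frac{1+\theta}2e^{-s\beta^+_{z,r}}
+\frac{1-\theta}2e^{-s\beta^-_{z,r}} .
\]
Now let $\theta$ be complex with $|\theta|\le1$. For real $A,A'\ge0$,
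\[
\Bigl|\frac{1+\theta}2A+\frac{1-\theta}2A'\Bigr|
\le\frac{A+A'}2+\frac{|A-A'|}2=\max\{A,A'\}.
\]
Applying this to $u_{z,r}$ and to $1-u_{z,r}$ gives $|u_{z,r}|\le1$ and
$|1-u_{z,r}|\le s(\beta^+_{z,r}+\beta^-_{z,r})$. Complex numbers of modulus
at most one satisfy $|1-\prod_ru_r|\le\sum_r|1-u_r|$. Hence
$|G(\theta)|\le2s\rho$ throughout the unit disc.

By~(\ref{eq:match}), changing the law of $\theta_y$ from $\nu_0$ to $\nu_1$
changes the expectation by at most $2s\rho\,4^{-m}$. Averaging over the
outside signs, summing over $y$, and averaging over the labels
gives~(\ref{eq:hybrid}).
\end{proof}

\subsection{Predicting the entropy of a sampler}

We need the following moment form of the Efron--Stein inequality. It is
obtained by adding the bounds for the upper and lower tails
in~\cite[Theorem~2]{BBLM}.

\begin{theorem}[Boucheron, Bousquet, Lugosi and Massart]\label{thm:bblm}
Let $Z$ be a bounded function of independent random variables
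$X=(X_1,\dots,X_N)$. Let $Z_i'$ be its value when $X_i$ is replaced by an
independent copy, and let $V=\sum_i\E[(Z-Z_i')^2\mid X]$. For every integer
$q\ge1$,
\[
\E|Z-\E Z|^{2q}\le2(6q)^q\,\E V^q .
\]
\end{theorem}

\begin{lemma}\label{lem:learn}
There is an absolute constant $q_0$ such that the following holds when
$q_0\le q\le M^{1/16}$. For every $q$-sampler $S$ there is a deterministic
decision tree that makes at most $q^{12}$ queries to $f$ and outputs a
multiple of $1/100$. Under each of $\D_{\nu_0}$ and $\D_{\nu_1}$, its
output is within $1/4$ of $H(S^f)$ except with probability at most $4^{-q}$.
\end{lemma}

\begin{proof}
Run $S$ independently $q^{11}$ times, using coins $\omega$. Let $K$ be the
set of queried positions, together with the values of $f$ there. Let $S_K$
be the $q$-sampler that acts like $S$ but answers queries in $K$ from this
record. Our estimate is the number
\[
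\Phi(K)=\E_0\,h(S_K^{f'}),
\]
rounded to a multiple of $1/100$. Here $K$ is fixed and the expectation is
over a fresh function $f'$. We analyze the estimate for $f$ drawn from
$\D_{\nu_e}$, where $e\in\B$. Put $Z=h(S^f)$.

\paragraph{The conditional mean.}
For fixed $\omega$, obtaining the record $K$ is the same event as $f$
agreeing with $K$. This event is an intersection of events, one for each
label $y$ in $K$. The event for $y$ involves only $\theta_y$ and the
$\xi_r$ for those $r\in K$ whose recorded label is $y$. So, given
$(\omega,K)$, the variables $\theta_y$ ($y\in[M]$) and $\xi_r$
($r\notin K$) are independent, and they determine $f$. They have their
original laws, except for the biases of labels that occur in $K$.

Couple this conditional $f$ with a fresh $f'$ from $\D_{\nu_e}$ by sharing
all the variables whose laws are unchanged. Runs of $S^f$ and $S_K^{f'}$
then agree unless they query a position outside $K$ whose label occurs in
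$K$. This has probability at most $q|K|/M\le q^{13}/M$.
By~(\ref{eq:h}) and Lemma~\ref{lem:mean}, for large $q$,
\begin{equation}\label{eq:condmean}
\bigl|\E[Z\mid\omega,K]-\Phi(K)\bigr|\le\frac{10q^{14}+30q^3}M\le\frac1{10}.
\end{equation}

\paragraph{No remaining variable has much influence.}
For fixed $f$, let $\rho_r$ be the probability that a run of $S$ queries
$r$. Call $r$ \emph{heavy} if $\rho_r\ge q^{-9}$, and \emph{light}
otherwise. Let $\lambda_y^*$ be the probability that a run queries a light
position with label $y$. Call $(f,\omega)$ \emph{good} if $K$ contains
every heavy position and $\lambda_y^*\le q^{-5}$ for every $y$.

There are at most $q^{10}$ heavy positions, so $K$ misses one of them with
probability at most $q^{10}e^{-q^2}$.

Next suppose that $f$ has $\lambda_y^*>q^{-5}$ for some $y$, and consider
$j=q^2$ independent runs of $S$. Given the earlier runs, a run queries a
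light position that they have already queried with probability at most
$q^3q^{-9}$. So with probability at least $q^{-5}/2$ it queries a new
position with label $y$. The $j$ runs thus find $j$ distinct positions with
a common label with probability at least $(2q^5)^{-j}$. For random $f$,
Lemma~\ref{lem:basic}(b) bounds the probability of this event by
$\binom{jq}{j}M^{1-j}\le M(3q/M)^j$. Since $M\ge q^{16}$, we conclude that
\[
\Pr_f\bigl[\max_y\lambda_y^*>q^{-5}\bigr]\le M(6q^6/M)^j
\le M(2\sqrt M)^{-j}\le2^{-q^2}.
\]
For large $q$, the pair $(f,\omega)$ is therefore good except with
probability at most $q^{-5q}$.

\paragraph{Concentration.}
Apply Theorem~\ref{thm:bblm} to $Z$, conditionally on $(\omega,K)$. Let
$\lambda_y$ be the probability that a run of $S^f$ queries a position
outside $K$ with label $y$. Changing $\xi_r$ changes $f$ only at $r$, and
so moves $S^f$ by at most $\rho_r$ in statistical distance. In the same
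way, changing $\theta_y$ moves $S^f$ by at most $\lambda_y$.
By~(\ref{eq:h}),
\[
V\le100q^2\Bigl(\sum_{r\notin K}\rho_r^2+\sum_y\lambda_y^2\Bigr).
\]
Both $\sum_r\rho_r$ and $\sum_y\lambda_y$ are at most $q$, so $V\le200q^3$
always. If $(f,\omega)$ is good, every $\rho_r$ and $\lambda_y$ in the
display is at most $q^{-5}$, and $V\le200q^{-2}$. Hence
$\E V^q\le2(200/q^2)^q$, where the expectation is over both $f$ and
$\omega$. Averaging Theorem~\ref{thm:bblm} over $(\omega,K)$ and using
Markov's inequality, we get for large $q$
\[
\Pr\bigl[\,|Z-\E[Z\mid\omega,K]|>1/10\,\bigr]
\le4\,(120000/q)^q\le8^{-q}.
\]

Outside this event, (\ref{eq:h}) and~(\ref{eq:condmean}) bound the error of
the rounded estimate by $\frac1{50}+\frac1{10}+\frac1{10}+\frac1{100}<\frac14$.
The estimate does not depend on $e$. Some fixed choice of $\omega$ makes
the sum of the two failure probabilities at most $2\cdot8^{-q}\le4^{-q}$,
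and this choice gives the decision tree.
\end{proof}

\subsection{Construction of the oracle}

\begin{proofof}{Proposition~\ref{prop:oracle}}
Consider a large $n\in\mathcal N$, and drop the subscripts on $a_n,b_n$.
Since $\kappa\ge2$, we have $1-a\ge a-b$ and $b\ge(a-b)^2$. Put
$\zeta=(a-b)^2/2$. Then $a+\zeta\le\min\{1,3a/2\}$, $b-\zeta\ge b/2$, and
$a-b+2\zeta\le2(a-b)$. It follows that
$\kappa(a+\zeta,b-\zeta)\ge\kappa/6$. Let
\[
m=\bigl\lfloor\min\{\kappa/960,\ \log^2n\}\bigr\rfloor ,
\]
so that $m/\log n\to\infty$. Lemma~\ref{lem:match} gives an $m$-matched
pair with $\int|\theta|\,d\nu_0\le b-\zeta$ and
$\int|\theta|\,d\nu_1\ge a+\zeta$. By Lemma~\ref{lem:basic}(a), a function
from $\D_{\nu_1}$ gives a YES instance, and one from $\D_{\nu_0}$ gives a
NO instance, except with probability $2/(\zeta\sqrt M)=o(1)$.

Choose $n_1<n_2<\cdots$ in $\mathcal N$ so that the corresponding values of
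$m$ satisfy $m_{i+1}\ge2^{m_i}$. Independently for each $i$, choose a
uniform bit $e_i$, and draw $f_i$ from $\D_{\nu_{e_i}}$ using the
parameters for $n_i$. The oracle has two parts. The first lists the bits of
$f_1,f_2,\dots$, with the bits of $f_i$ addressed by strings of length
between $m_i$ and $O(m_i)$. The second is a fixed set $A$, which does not
depend on the random choices.

\paragraph{The set $A$.}
Let $S$ be an oracle circuit whose description has length $q$. It has at
most $q$ outputs and $q$ oracle gates, and its queries have length less
than $q$. We ignore the finitely many circuits with $q<\max\{q_0,m_1\}$.
Let $i$ be the largest index with $m_i\le q$. Then $S$ cannot query $f_j$
for $j>i$.

Assuming that $A$ is defined on strings of length less than $q$, we attach
a decision tree to $S$. The tree first reads all of $f_1,\dots,f_{i-1}$,
which have $O(m_i^3)=O(q^3)$ bits in total. With these fixed, $S$ is a
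$q$-sampler with respect to $f_i$. If $q\le2^{m_i/16}$, the tree continues
as in Lemma~\ref{lem:learn}. Otherwise it reads all
$2^{2m_i}\le q^{32}$ values of $f_i$ and outputs the entropy of $S$,
rounded to a multiple of $1/100$. In either case the tree has depth
polynomial in $q$, and it estimates the entropy within $1/4$ except with
probability $4^{-q}$.

A query to $A$ consists of a circuit $S$, a sequence of answers, and an
index $j$. The reply is bit $j$ of the next action of the tree of $S$ after
these answers, where an action is either a query or the final output. Such
a query to $A$ is longer than the description of $S$. So this defines $A$
by recursion on length.

\paragraph{Zero knowledge is easy.}
With the help of $A$, a deterministic polynomial time algorithm can follow
the tree of any given circuit. There are at most $2^q$ circuits of length
$q$, and $\sum_q2^q4^{-q}<\infty$. By the Borel--Cantelli lemma, almost
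surely only finitely many trees give a wrong estimate. Correct estimates
for these, and for the circuits we ignored, can be built into the
algorithm. Entropy can then be estimated within $1/4$ in polynomial time,
so $\ED\in\pt$. By Theorem~\ref{thm:known}, $\szk=\pt$ relative to the
oracle.

\paragraph{Statistical distance is hard.}
Fix a randomized polynomial time oracle algorithm. Give it $1^{n_i}$ and
the circuits $C^{f_i},C'^{f_i}$. Their descriptions do not depend on $f_i$,
and have length $O(m_i^2\log m_i)\le\log^5n_i$ for large $i$. For large $i$
the algorithm also runs for fewer than $2^{m_i/4}$ steps, and so cannot
query $f_j$ for $j>i$.

Condition on all the choices made before stage $i$. By
Lemma~\ref{lem:basic}(b), the algorithm outputs $e_i$ with probability at
most $1/2+o(1)$. By Markov's inequality, the probability over $(e_i,f_i)$
that it outputs $e_i$ with probability at least $2/3$ over its own coins is
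at most $3/4+o(1)$. With probability $1-o(1)$ the instance satisfies the
promise and has answer $e_i$. So for all large $i$, whatever happened
earlier, the algorithm fails at stage $i$ with conditional probability at
least $1/5$. Almost surely it fails at infinitely many stages. There are
countably many algorithms, so almost every oracle has both of the required
properties.
\end{proofof}

\section{Diagnosing Convergence from a Given Starting Point}

We now deduce Theorem~\ref{thm:main}. In the chain used in~\cite{BBM}, the
distance to stationarity decays geometrically. We use a shift register
instead, which holds the distance steady for a prescribed time and then
mixes in one step.

\begin{lemma}\label{lem:chain}
Given circuits sampling $p$ and $p'$, an integer $T\ge1$, and
$0<\eta\le1/4$, one can construct a circuit specifying an ergodic chain,
and a state $x$, such that
\[
|d_x(s)-\sd(p,p')|\le\eta\quad\text{for }1\le s\le T,
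\qquad\text{and}\qquad d(T+1)\le\eta .
\]
The construction uses the circuits as subroutines, and takes time
polynomial in their length, $T$ and $\log(1/\eta)$.
\end{lemma}

\begin{proof}
A state is a flag bit followed by $T$ cells, each of which holds a string
of the output length of the circuits. First define a chain $Q$ as follows.
\begin{itemize}
\item If the flag is $0$, shift the cells one place to the right, discard
the last one, and fill the first with a fresh sample from $p'$.
\item If the flag is $1$, set it to $0$. Fill the first cell with a sample
from $p$, and the others with independent samples from $p'$.
\end{itemize}
Let $\pi_Q$ be the distribution with flag $0$ and independent cells drawn
from $p'$. From any state, $Q$ has distribution exactly $\pi_Q$ after $T+1$
steps. Let $x$ be a state with flag $1$. For $1\le s\le T$, the
distribution $Q^s(x,\cdot)$ differs from $\pi_Q$ only in that cell $s$ is
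drawn from $p$. So its distance from $\pi_Q$ is $\sd(p,p')$.

Let $\eps$ be the largest power of two that is at most $\eta/(2T+2)$. The
chain $P$ jumps to a uniformly random state with probability $\eps$, and
otherwise moves according to $Q$. All its transition probabilities are
positive, so it is ergodic. From any state, its distribution after $s$
steps is within $s\eps$ of that of $Q$. In particular its stationary
distribution $\pi=\pi P^{T+1}$ is within $(T+1)\eps$ of $\pi_Q$. Both
bounds now follow from the triangle inequality.
\end{proof}

For an integer $t\ge2$, apply the lemma with $T=\lfloor ct\rfloor$ and set
$\tmax=T+1$. The resulting instance of $\GP_{c,\delta}$ satisfies the
promise, and it is
\begin{equation}\label{eq:red}
\text{a YES instance if }\ \sd(p,p')+\eta\le\tfrac14-\delta,\qquad
\text{a NO instance if }\ \sd(p,p')-\eta>\tfrac14+\delta .
\end{equation}
Indeed, in the first case $\tau_x(1/4-\delta)\le1<t$, and in the second
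$\tau_x(1/4+\delta)\ge T+1>ct$.

\medskip
\begin{proofof}{Theorem~\ref{thm:main}}
For the first part we use the reduction of~\cite{BBM}. Decreasing $\delta$
only enlarges the sets of YES and NO instances. So we may assume that
$\delta=1/(N\lceil\log n\rceil)$ for a constant integer $N$. Let
$s=\tmax\lceil\log_4(2/\delta)\rceil$, so that $d_x(s)\le d(s)\le\delta/2$.
The distributions $P^t(x,\cdot)$ and $P^s(x,\cdot)$ have samplers of
polynomial size. Their distance is at most $b=1/4-\delta/2$ in the YES
case. Since $c\ge1$ and $d_x$ is non-increasing, it is at least
$a=1/4+\delta/2$ in the NO case. By~(\ref{eq:kappa}),
$\kappa(a,b)\le1/\delta=O(\log n)$. Apply Proposition~\ref{prop:upper} and
exchange $X$ and $X'$. This is a polynomial time reduction to $\ED$, and it
relativizes.

For the second part, there is an infinite set $\mathcal N$ along which
$\delta(n)\log n\to0$. For large $n\in\mathcal N$, put
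\[
a_n=\frac14+\delta(n)+\frac1{\log^2n},\qquad
b_n=\frac14-\delta(n)-\frac1{\log^2n}.
\]
Then $\kappa(a_n,b_n)=\Theta(1/(a_n-b_n))$, so
Proposition~\ref{prop:oracle} applies and gives an oracle relative to which
$\szk=\pt$. Given $1^n$ and circuits of length at most $\log^5n$, apply
Lemma~\ref{lem:chain} with $\eta=1/n$. The resulting instance has length
polylogarithmic in $n$, and we pad it to length exactly $n$.
By~(\ref{eq:red}), for large $n$ it is a YES instance if the distance is at
most $b_n$, and a NO instance if the distance is at least $a_n$. A $\bpp$
algorithm for $\GP_{c,\delta}$ would therefore contradict
Proposition~\ref{prop:oracle}.

For the third part, take any problem in $\szk$ and apply
Theorem~\ref{thm:known} to its complement. An instance of length $\ell$
becomes a pair of distributions at distance at most $2^{-\ell}$ in the YES
case, and at least $1-2^{-\ell}$ in the NO case. Apply
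Lemma~\ref{lem:chain} with $\eta=2^{-\ell}$. The output has length $n$
polynomial in $\ell$. For large $\ell$ we thus have
$2^{1-\ell}\le1/n\le1/4-\delta$ and $1-2^{1-\ell}>1/4+\delta$, and the
reduction is correct by~(\ref{eq:red}).
\end{proofof}

\end{document}
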